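\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,epigraph}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tl}{\tilde}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}

\title{Rules of Three for power series: extensions and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blasiak and Fomin conjectured that two ordered products of power series in
noncommuting variables commute whenever their corresponding subproducts with
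at most three factors do. We prove this for quadratic polynomials and for
generic power series, and disprove it for cubic polynomials. We also prove
their two conjectures on the failure of the Rule of~$k$.
\end{abstract}

\maketitle
\epigraph{For the Snark \emph{was} a Boojum, you see.}{Lewis Carroll}

\section*{Introduction}

Given elements $g_1,\dots,g_N,h_1,\dots,h_N$ of a ring and a set
$S=\{s_1<\dots<s_m\}$ of indices, write $g_S=g_{s_m}\cdots g_{s_1}$ and
$h_S=h_{s_m}\cdots h_{s_1}$. We call $g_Sh_S=h_Sg_S$ \emph{the relation
for~$S$}. The \emph{Rule of~$k$} holds in a given setting if the relations
for $|S|\le k$ imply all the others.

Blasiak and Fomin \cite[Theorem~1.1, Corollary~2.1]{BF} proved the Rule of
Three for $g_i=1+xu_i$ and $h_i=1+yv_i$, where $x,y$ are central variables.
The coefficients of $g_S$ and $h_S$ are then noncommutative elementary
symmetric functions. They conjectured that the linear factors can be replaced
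by power series in $xu_i$ and~$yv_i$. We settle this conjecture in the
negative, and find the degree at which it breaks down. Suppose that $g_i$ and
$h_i$ are polynomials in $xu_i$ and $yv_i$, respectively, with constant
term~$1$. Then:
\begin{itemize}
\item the Rule of Three holds if the degrees are at most~$2$;
\item the Rule of Three can fail if the degrees are at most~$3$.
\end{itemize}

Our results fall into two groups:
\begin{itemize}
\item Rules of Three for quadratic and generic series, and a Rule of $d+1$
for polynomials of degree~$d$ (Section~\ref{s:pos});
\item the cubic counterexample, and the failure of every Rule of~$k$ in
groups (Section~\ref{s:neg}).
\end{itemize}
Theorems~\ref{t:tame} and~\ref{t:deg} are proved in Section~\ref{s:pospf},
Theorem~\ref{t:k} in Section~\ref{s:kpf}, and Theorem~\ref{t:cubic} in
Sections~\ref{s:ring}--\ref{s:functional}.

\section{Rules of Three for power series}\label{s:pos}

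Let $\cR$ be a $\QQ$-algebra. The letters $G$ and $H$ denote series
\[
G=1+\alpha_1\lambda+\alpha_2\lambda^2+\cdots,\qquad
H=1+\beta_1\lambda+\beta_2\lambda^2+\cdots
\]
with rational coefficients. We write $\bar\alpha_k$ and $\bar\beta_k$ for
the coefficients of $1/G$ and~$1/H$. The conjecture in question
\cite[Conjecture~2.3]{BF} asserts the Rule of Three for $g_i=G_i(xu_i)$ and
$h_i=H_i(yv_i)$ with $u_i,v_i\in\cR$, provided that for each~$i$ at least one
of $G_i,H_i$ has a nonzero linear term.

\begin{definition}\label{d:tame}
A pair $g\in1+x\cR[[x]]$, $h\in1+y\cR[[y]]$ is \emph{tame} if one of the
following holds for some $u,v\in\cR$:
\begin{itemize}
\item[(a)] $g=(1+x^ku)^{\pm1}$ or $h=(1+y^kv)^{\pm1}$ for some $k\ge1$;
\item[(b)] $g=G(xu)$ and $h=H(yv)$, where $G,H$ have degree at most~$2$;
\item[(c)] $g=G(xu)$ and $h=H(yv)$, where $\alpha_1\beta_1\ne0$ and
$\alpha_k\bar\beta_l\ne\bar\alpha_k\beta_l$ for all $k,l\ge2$.
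\end{itemize}
\end{definition}

\begin{theorem}[The Rule of Three for tame factors]\label{t:tame}
Let $g_i\in1+x\cR[[x]]$ and $h_i\in1+y\cR[[y]]$ for $1\le i\le N$. Suppose
that $(g_j,h_j)$ is tame for every $j\ge4$. Then the following are equivalent:
\begin{itemize}
\item $g_Sh_S=h_Sg_S$ for all $S\subset\{1,\dots,N\}$;
\item $g_Sh_S=h_Sg_S$ for all $S$ with $|S|\le3$.
\end{itemize}
\end{theorem}

\begin{corollary}
The conjecture holds for polynomials of degree at most~$2$. It also holds for
all power series whose coefficients avoid a countable union of hypersurfaces.
\end{corollary}

\begin{theorem}[The Rule of $d+1$]\label{t:deg}
Let $d\ge2$, and let $g_i\in1+x\cR[[x]]$ and $h_i\in1+y\cR[[y]]$. Suppose that
for $j\ge d+2$ we have $g_j=G_j(xu_j)$ and $h_j=H_j(yv_j)$, where $G_j,H_j$ are
polynomials of degree at most~$d$ with nonzero linear terms. Then the
relations for $|S|\le d+1$ imply the relations for all~$S$.
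\end{theorem}

\begin{remark}
The linear case with $u_i=v_i$ is due to Kirillov \cite[Theorem~2.24]{K} and
to Blasiak and Fomin \cite[Theorem~2.3]{BF0}. It grew out of the theory of
noncommutative Schur functions~\cite{FG}. In \cite{BF} the conjecture is
proved when every $h_i$ is linear (Theorem~2.4 there), and when for each~$i$
both factors are linear or both are reciprocals of linear polynomials
(Corollary~2.6). Case~(a) of Theorem~\ref{t:tame} contains these two results.
The cases $u_i=v_i$ and $H_i=1+\beta_{i1}\lambda+\beta_{i4}\lambda^4$ are also
treated in \cite[Theorem~2.5, Corollary~7.7]{BF}, and are not covered here.
We know of no later work on the conjecture.
\end{remark}

\section{Failure of the Rule of Three and of the Rule of $k$}\label{s:neg}

\begin{theorem}[The Rule of Three fails for cubics]\label{t:cubic}
Let
\begin{align*}
G_4=H_4&=1+\lambda+2\lambda^2+6\lambda^3,&
G_3&=1+\lambda+\lambda^2+\tfrac{191}{224}\lambda^3,& H_3&=1+\lambda,\\
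G_1=H_1&=1-\lambda-\lambda^2-3\lambda^3,&
G_2&=1+\lambda+\lambda^2+\tfrac{49}{181}\lambda^3,& H_2&=1+\lambda.
\end{align*}
There is a finite-dimensional $\QQ$-algebra with elements $u_1,\dots,u_4$,
$v_1,\dots,v_4$ such that, for $g_i=G_i(xu_i)$ and $h_i=H_i(yv_i)$, the
relation $g_Sh_S=h_Sg_S$ holds for $|S|\le3$ and fails for $S=\{1,2,3,4\}$.
\end{theorem}

Thus \cite[Conjecture~2.3]{BF} is false, even when all linear terms are
nonzero. The degree bound in Definition~\ref{d:tame}(b) is optimal, and so is
Theorem~\ref{t:deg} for $d=3$. We do not classify all the series for which the
Rule of Three holds.

\begin{theorem}[No Rule of $k$]\label{t:k}
Let $\varnothing\ne S\subset\{1,\dots,N\}$. There are nilpotent rational
matrices $u_i,v_i$ such that, for $g_i=1+xu_i$ and $h_i=1+xv_i$, the relation
for~$T$ holds if and only if $T\not\supset S$. The same is true at $x=1$,
where the $g_i$ and $h_i$ are invertible matrices.
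\end{theorem}

\begin{remark}
Taking $|S|>k$ proves \cite[Conjectures~2.13 and~2.14]{BF}. The first says
that the Rule of~$k$ fails for $g_i=1+xu_i$, $h_i=1+xv_i$ whenever $N>k$. The
second says that in the group presented by the relations for $|T|\le k$, no
relation with $|S|>k$ holds. Both had been checked by computer for $k\le5$.
\end{remark}

\section{Proofs of Theorems~\ref{t:tame} and~\ref{t:deg}}\label{s:pospf}

In a group, assume the relations for $\{a\}$ and $\{c\}$, where $a<c$. Then
the relation for $\{a,c\}$ is equivalent to
\begin{equation}\label{e:pair}
g_c^{-1}h_ag_ch_a^{-1}=h_c^{-1}g_ah_cg_a^{-1}.
\end{equation}

\begin{lemma}[{\cite[Lemma~4.8]{BF}}]\label{l:group}
In a group, assume the relations for all proper subsets of $\{a<b<c\}$, and
let $z$ be the element~\eqref{e:pair}. Then the relation for $\{a,b,c\}$ holds
if and only if $g_bzg_b^{-1}=h_bzh_b^{-1}$.
\end{lemma}

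We also apply these facts with a block of indices in place of one index.

Let $L$ and $R$ be left and right multiplication by an element~$u$. Attach to
$G$ the operator
\[
\phi=\frac{1-G(xR)/G(xL)}{L-R}=x\phi_1+x^2\phi_2+\cdots.
\]
For any $z$ we have $G(xu)^{-1}[z,G(xu)]=\phi[z,u]$. Moreover, $\phi z$ is the
part of $G(xu)^{-1}G(x(u+z))$ that is linear in~$z$. Let $\psi$ be the operator
attached in the same way to $H$, $y$ and~$v$.

Both theorems are proved by induction on~$|S|$. Let $j=\max S$ and
$T=S\setminus\{j\}$, and put $g=g_j$, $h=h_j$. For $a\in T$, set
\[
r_a=g_avg_a^{-1}-v,\qquad s_a=h_auh_a^{-1}-u,\qquad
z_a=h^{-1}g_ahg_a^{-1}.
\]
Suppose that $h$ is a series in $y^kv$ with a nonzero linear term. Then
$z_a-1$ begins with a nonzero rational multiple of $y^kr_a$.
Lemma~\ref{l:group} therefore shows that $g_b$ commutes with $r_a$ for
$a<b<j$ (compare \cite[Lemma~6.3]{BF}). Hence
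\begin{equation}\label{e:add}
g_Tvg_T^{-1}=v+\textstyle\sum_{a\in T}r_a .
\end{equation}
Under the symmetric assumption on $g$, we have $h_Tuh_T^{-1}=u+\sum_{a\in T}s_a$.

\begin{proof}[Proof of Theorem~\ref{t:deg}]
Given the relation for $T$, the relation for $S$ says that
\[
\Phi(T):=g\,H\bigl(y(v+\textstyle\sum_{a\in T}r_a)\bigr)
-h\,G\bigl(x(u+\sum_{a\in T}s_a)\bigr)
\]
vanishes. Each term in the expansion involves at most $d$ of the indices~$a$.
So there are elements $\Psi(T')$ such that, for every $T''\subset T$, the value
$\Phi(T'')$ is the sum of $\Psi(T')$ over $T'\subset T''$ with $|T'|\le d$. By
hypothesis $\Phi(T'')=0$ for $|T''|\le d$. By M\"obius inversion all
$\Psi(T')$ vanish, and so does $\Phi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tame}]
(a) By symmetry, let $h=(1+y^kv)^{\pm1}$. Put $b=\max T$, $T'=T\setminus\{b\}$
and $z=h^{-1}g_{T'}hg_{T'}^{-1}$. By~\eqref{e:add},
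$z^{\pm1}-1=\sum_{a\in T'}(z_a^{\pm1}-1)$. Conjugation by $g_b$ and
conjugation by $h_b$ agree on each $z_a$, hence on~$z$. Apply
Lemma~\ref{l:group} to the blocks $T',b,j$.

(b) If $\alpha_1\beta_1=0$, we are in case~(a). Otherwise the preceding proof
applies with $d=2$.

(c) Rescale $u$ and $v$ so that $\alpha_1=\beta_1=1$. The relation for $\{j\}$
gives $[u,v]=0$. The coefficients of $y$ and of $x$ in $\Phi(\{a\})=0$ show
that $r_a=\phi t_a$ and $s_a=\psi t_a$ for one and the same $t_a\in\cR$. Thus
$\Phi(T)=F(\sum_{a\in T}t_a)$, where
\[
F(t)=g\,H(y(v+\phi t))-h\,G(x(u+\psi t)).
\]
Since $\phi\psi=\psi\phi$, every term of $F(t)$ contains $t$ at least twice.
The coefficient of $x^ky^l$ is $\kappa_{kl}\,tu^{k-2}v^{l-2}t$ plus words that
contain a factor $tu^{k'}v^{l'}t$ with $k'+l'<k+l-4$. To find $\kappa_{kl}$,
discard the words that begin or end with $u$ or~$v$. This turns
$(\phi t)(\phi t)$ into $t\,u^{-2}(g+g^{-1}-2)\,t$, and similarly for~$\psi$. So
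\[
\kappa_{kl}=(\alpha_k+\bar\alpha_k)\beta_l-\alpha_k(\beta_l+\bar\beta_l)\ne0 .
\]
By induction on degree, $F(t)=0$ if and only if $tu^kv^lt=0$ for all
$k,l\ge0$. This condition is quadratic in~$t$. It holds for all $t_a$ and all
$t_a+t_b$, hence for $\sum_{a\in T}t_a$.
\end{proof}

\section{Proof of Theorem~\ref{t:k}}\label{s:kpf}

Set $u_i=v_i=0$ for $i\notin S$. We may then assume that $S=\{1,\dots,m\}$.
For $m=1$, take two noncommuting nilpotent matrices. Now let $m\ge2$.

Let $\Lambda$ be the free algebra on $a_1,\dots,a_m$ modulo the words with a
repeated letter. For $|T|\ge2$, put
\[
\omega_T=\textstyle\sum_{\varnothing\ne T'\subsetneq T}a_{T'}\,a_{T\setminus T'}.
\]
If $\gamma_i=1+xa_i$, then
$(\gamma_T-1)^2=\sum_{T'\subset T,\,|T'|\ge2}x^{|T'|}\omega_{T'}$.

The lexicographically first word of $\omega_T$ is
$a_{\min T}\,a_{T\setminus\{\min T\}}$, and its only ascent is at the start.
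So the first word of a nonzero product $w\,\omega_T$, where $w$ is a word,
determines $w$ and $T$ through its last ascent. These products are therefore
linearly independent. Hence $\omega_Se\ne0$, where $e$ is the class of $1$ in
$M=\Lambda/\sum_{T\subsetneq S}\Lambda\omega_T$.

On $M\oplus\QQ e'$, let both $u_i$ and $v_i$ act on $M$ as $a_i$, and put
$u_ie'=0$ and $v_ie'=a_ie$. Both $g_T$ and $h_T$ act on $M$ as $\gamma_T$. Also
$g_T$ fixes $e'$, and $h_T$ fixes $e'-e$. So $[g_T,h_T]$ kills $M$ and sends
$e'$ to $(\gamma_T-1)^2e$. This is $0$ for $T\ne S$, and $x^m\omega_Se$ for
$T=S$. \qed

\section{Proof of Theorem~\ref{t:cubic}: the ring}\label{s:ring}

We define the ring by generators and relations. The theorem then reduces to
the existence of a linear functional, which is constructed in
Section~\ref{s:functional}. Throughout, $i\in\{2,3\}$, and
\[
\{Y,Z\}=YZ+ZY,\qquad Y*Z=YZ+2ZY .
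\]

\subsection{Generators}
Let $\cF$ be the $\QQ[c]$-algebra generated by the \emph{$u$-letters}
$u,\tl u,n_2,n_3$ and the \emph{$v$-letters} $v,\tl v,v_2,v_3$. Its relations
are $[u,v]=[\tl u,\tl v]=[n_i,v_i]=0$ and the second equality in each of
\begin{align*}
t&=[u,\tl v]=[v,\tl u],& t_i&=[v_i,u]=[n_i,v],\\
t_0&=[v_2,n_3]=[n_2,v_3],& \tl t_i&=[v_i,\tl u]=[n_i,\tl v].
\end{align*}
We call these six elements \emph{links}, and abbreviate $a=t_2$, $b=t_3$,
$\tl a=\tl t_2$, $\tl b=\tl t_3$.

The relations are rules for moving a $v$-letter past a $u$-letter, and they do
not overlap. By the diamond lemma~\cite{B}, $\cF$ has a basis consisting of the
words in letters and links in which no $v$-letter directly precedes a
$u$-letter. If $J$ is the ideal generated by the links, then $J^r$ is spanned
by the basis words with at least $r$ links.

Grade $\cF$ by $u$-degree (counting $c$ as a $u$-letter), by $v$-degree, by the
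number of letters with index~$2$, and by the number with index~$3$. We discard
every component whose degree exceeds $(4,3,1,1)$ in some coordinate.

Let $\sigma$ be the automorphism that exchanges $u$ with $\tl u$, $v$ with
$\tl v$, and the index $2$ with~$3$. It exchanges $a$ with $\tl b$ and $b$ with
$\tl a$, and sends $t$ to $-t$.

The elements required by the theorem are $u_4=u$, $v_4=v$, $u_1=\tl u$,
$v_1=\tl v$, $u_i=5c+n_i$ and $v_i$. Up to a central unit, $g_i=1+\xi_in_i$,
where
\[
\xi_i=x\frac{G_i'(5cx)}{G_i(5cx)}=x+5cx^2+\delta_ic^2x^3+\cdots,\qquad
\delta_3=\tfrac{3125}{224},\quad \delta_2=-\tfrac{5375}{181}.
\]
Put $A_i=[n_i,\cdot\,]$ and $B_i=[v_i,\cdot\,]$. Conjugation by $g_i$ is
$1+\xi_iA_i$, and conjugation by $h_i$ is $1+yB_i$.

Let $L,R$ be left and right multiplication by~$u$, and $L',R'$ by~$v$. Tildes
on these operators refer to $\tl u$ and $\tl v$. Let $\phi,\psi$ be attached to
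$G_4$ as in Section~\ref{s:pospf}. Let $\tl\phi,\tl\psi$ be attached in the
same way to $1/G_1=1+\lambda+2\lambda^2+6\lambda^3+11\lambda^4+\cdots$ and
$\tl u,\tl v$. Then
\begin{gather*}
\phi_1=1,\qquad \phi_2=L+2R,\qquad \phi_3=3L^2+4LR+6R^2,\\
\phi_4=(\eps+11)L^3+(\eps+14)L^2R+(\eps+16)LR^2+(\eps+22)R^3,
\end{gather*}
with $\eps=-22$. The same formulas give $\tl\phi$, with $\tl\eps=-11$. The
\emph{tilded version} of an expression has tildes on $u,v,t_i,\eps$ and on the
operators attached to them; the link $t$ is unchanged. Finally, put
\begin{gather*}
\rho=\phi t=xt+x^2m+x^3\rho_3+\cdots\quad(m=u*t),\qquad \zeta=\phi\psi t,\\
P_i=[A_i,\psi]\phi t,\qquad Q_i=[B_i,\phi]\psi t .
\end{gather*}
The coefficients of $P_i$ and $Q_i$ lie in $J^2$.

\subsection{Relations}
Let $I_1$ be the ideal generated by the coefficients of
\begin{gather}
(\phi-\xi_i)t_i,\quad(\psi-y)t_i,\quad
(\tl\phi-\xi_i)\tl t_i,\quad(\tl\psi-y)\tl t_i,\label{F1}\\
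A_3a,\quad B_3a,\quad A_2\tl b,\quad B_2\tl b,\quad c^2t_0,\label{F2}\\
(\phi-\tl\phi)t,\quad(\psi-\tl\psi)t,\quad A_i\phi t,\quad B_i\psi t.\label{F3}
\end{gather}
Let $I$ be generated by $I_1$, the words containing $t$ twice, and the
coefficients of $\xi_iP_i-yQ_i$. These generators are homogeneous. Put
$\cR=\cF/I$; it is finite-dimensional.

\begin{lemma}\label{l:three}
In $\cR$, the relations for $|S|\le3$ hold. The relation for $\{1,2,3,4\}$
holds if and only if $O:=\xi_2\xi_3A_3P_2-y^2B_3Q_2$ vanishes.
\end{lemma}

\begin{proof}
Singletons are clear. The relation for $\{2,3\}$ is $y(\xi_2-\xi_3)t_0=0$, which
holds since $c^2t_0=0$. For $\{i,4\}$, the two sides of~\eqref{e:pair} are
$1+y\phi t_i$ and $1+\xi_i\psi t_i$, and both equal $1+y\xi_it_i$. For
$\{1,i\}$, both sides likewise equal $1+y\xi_i\tl t_i$. Lemma~\ref{l:group}
and~\eqref{F2} now give the relations for $\{2,3,4\}$ and $\{1,2,3\}$.

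For $\{1,4\}$, the two sides are $1+\phi\tl\psi t$ and $1+\psi\tl\phi t$, and
both equal $1+\zeta$. By~\eqref{F3}, $A_i\zeta=P_i$ and $B_i\zeta=Q_i$. So
Lemma~\ref{l:group} gives the relation for $\{1,i,4\}$. Applied to the blocks
$1,\{2,3\},4$, it turns the last relation into
$\xi_2\xi_3A_3A_2\zeta=y^2B_3B_2\zeta$.
\end{proof}

Since $O$ has coefficients in $J^2$, we need to control $I\cap J^2$. Let $K$
be the ideal generated by $JI_1+I_1J$, the words containing $t$ twice, and the
coefficients of
\begin{gather}
b*a,\quad\{u,ab\},\quad\{v,ab\},\quad[B_3,\phi_4]a,
\quad\text{and their analogues for $\tl a,\tl b$},\label{S1}\\
\xi_iP_i-yQ_i,\qquad\xi_i\tl P_i-y\tl Q_i,\qquad P_i-\tl P_i,\label{S2}\\
[t_0,\zeta]+A_3Q_2-B_2P_3,\label{S3}\\
\Sigma=A_3Q_2+A_2Q_3-B_2P_3-B_3P_2.\label{S4}
\end{gather}
The analogues in~\eqref{S1} are $\tl a*\tl b$, $\{\tl u,\tl b\tl a\}$,
$\{\tl v,\tl b\tl a\}$ and $[B_2,\tl\phi_4]\tl b$. We shall use the identities
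\begin{equation}\label{e:id}
\begin{aligned}
{}[B_i,\phi_2]Z&=t_i*Z,\\
[B_i,\phi_3]Z&=2\{u,\{t_i,Z\}\}+t_i*(u*Z)+(u*t_i)*Z,
\end{aligned}
\end{equation}
which also hold with $A_i,\psi,v$ in place of $B_i,\phi,u$.

\begin{lemma}\label{l:K}
$I\cap J^2\subset K$.
\end{lemma}

\begin{proof}
It is enough to treat $I_1\cap J^2$, and we use the usual Koszul argument. Let
$E_u$ be the algebra of formal left and right multiplications by $u$-letters,
with coefficients in $\QQ[c]$. Let $E_v$ be the corresponding algebra for
$v$-letters, with coefficients in~$\QQ$. Then $J/J^2$ is a free
$E_u\otimes E_v$-module on the links, and $I_1/(JI_1+I_1J)$ is also a module
over $E_u\otimes E_v$.

Each generator of $I_1$ is an element of $E_u$ or $E_v$ applied to one link.
For a given link $\tau$, these elements generate left ideals $N_u\subset E_u$
and $N_v\subset E_v$. We have
$(N_u\otimes E_v)\cap(E_u\otimes N_v)=N_u\otimes N_v$. Hence, modulo
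$JI_1+I_1J$, the ideal $I_1\cap J^2$ is generated by the elements $[e,e']\tau$,
where $e$ and $e'$ run over the generators of $N_u$ and~$N_v$.

For $\tau=a$ and $\tau=\tl b$ these give~\eqref{S1}, by~\eqref{e:id}. For
$b,\tl a,t_0$ they give nothing. Let $\tau=t$, and ignore words containing $t$
twice. The bracket $[\phi-\tl\phi,\psi-\tl\psi]t$ vanishes. The brackets
$[A_i\phi,\psi-\tl\psi]t$ and $[B_i\psi,\phi-\tl\phi]t$ give $P_i-\tl P_i$ and
$Q_i-\tl Q_i$, whose coefficients lie in $K$ by~\eqref{S2}. Finally,
\[
[A_i\phi,B_j\psi]t=[A_i,B_j]\zeta-A_iQ_j+B_jP_i .
\]
This is discarded if $i=j$. Since $[A_2,B_3]=-[A_3,B_2]=[t_0,\cdot\,]$, the
other two cases give \eqref{S3} and~\eqref{S4}.
\end{proof}

\subsection{Explicit form of the relations}
Fix $i$, and put $\tau=t_i$, $p=\tau*t$, $q=\{\tau,t\}$. Modulo $JI_1+I_1J$,
\begin{equation}\label{e:P}
P_i=y^2\,\tau*\rho+y^3\bigl(2\{v,\{\tau,\rho\}\}+\tau*(v*\rho)\bigr).
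\end{equation}
By~\eqref{e:id}, the coefficients of $x^3y^2$, $x^2y^3$, $x^3y^3$ in
$\xi_iP_i-yQ_i$ are $-2\{u,q\}$, $2\{v,q\}$, $2E_2+10c\{v,q\}$, with $E_2$ as
below. The coefficient of $x^4y^2$ is $-[B_i,\phi_4]t+\tau*\rho_3+(\phi_2\tau)*m
+(\phi_3\tau)*t$. To expand it, let $\lambda_0,\lambda_1,\lambda_2$ insert $u$
before, between and after the two links. It is then the negative of
\[
\Bigl(\eps\sum_{j\le k}\lambda_j\lambda_k+8\lambda_0^2+12\lambda_0\lambda_2
+10\lambda_2^2+6(\lambda_0+\lambda_2)\lambda_1\Bigr)q ,
\]
which equals $E_1$ below modulo multiples of $\{u,q\}$. Coefficients of
bidegree $(4,3)$ in~\eqref{S2} do not contribute to degree $(4,3,1,1)$. In that
degree we may therefore replace~\eqref{S2} by the elements
\begin{equation}\label{T1}
\begin{gathered}
\{u,q\},\qquad\{v,q\},\qquad E_2=\{v,\{\tau,m\}\}-\{u,\{\tau,v*t\}\},\\
E_1=\eps(\tau u^2t+tu^2\tau)+(\eps+6)\bigl(\{u,\tau ut+tu\tau\}-uqu\bigr),
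\end{gathered}
\end{equation}
their tilded versions, and the differences $Z-\tl Z$ for
\begin{equation}\label{T2}
\begin{gathered}
Z=p,\qquad D=\tau*m,\qquad D'=\tau*(v*t),\qquad \tau*\rho_3,\\
E_3=2\{v,\{\tau,m\}\}+\tau*(v*m).
\end{gathered}
\end{equation}

Modulo $JI_1+I_1J$ and~\eqref{S2}, we have $yQ_i=\xi_iP_i$ and
$B_3\rho=\xi_3\,b*\rho$; the second congruence is used only after
multiplication by a link. So \eqref{e:P} gives
\[
A_3P_2=y^3\bigl(2\{b,\{a,\rho\}\}+a*(b*\rho)\bigr),\qquad
B_3P_2=y^2\xi_3\,a*(b*\rho),
\]
and there are symmetric formulas for $A_2\tl P_3$ and $B_2\tl P_3$. Hence
\begin{equation}\label{e:O}
O=2\xi_2\xi_3y^3\{b,\{a,\rho\}\},\qquad
\Sigma=2\xi_2y^2\bigl(\{b,\{a,\rho\}\}+\{\tl a,\{\tl b,\rho\}\}\bigr).
\end{equation}
(The difference $\xi_2-\xi_3$ affects only discarded degrees.) The coefficient
of $x^4y^3$ in $O$ is $2\{b,\{a,m\}\}+20c\{b,\{a,t\}\}$. By
Lemmas~\ref{l:three} and~\ref{l:K}, Theorem~\ref{t:cubic} follows from the next
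statement.

\begin{proposition}\label{p:phi}
There is a linear functional $\vp$ on the component of $J^2$ of degree
$(4,3,1,1)$ that vanishes on $K$ and satisfies $\vp(c\{b,\{a,t\}\})=0$ and
$\vp(\{b,\{a,m\}\})=-240$.
\end{proposition}

\section{Proof of Proposition~\ref{p:phi}}\label{s:functional}

By a \emph{relation} we now mean a generator of $K$ multiplied by words on both
sides. We set $\vp=0$ on words containing $t$ twice.

A remaining word with three links is called \emph{cubic}. It consists of $t$,
one of $a,\tl a$, one of $b,\tl b$, and one of $u,\tl u,c$. We define $\vp$ on
cubic words first. A word with two links has one $v$-letter and two $u$-letters,
and such words fall into the four classes of
Sections~\ref{ss:not}--\ref{ss:t0}. Apart from~\eqref{S3}, each relation
involves at most one class together with cubic words.

We use two normal forms repeatedly. First, \eqref{F1} gives
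\begin{equation}\label{e:move}
\tau u=\tfrac12(5c-u)\tau,\qquad u\tau=\tau(5c-2u).
\end{equation}
With $\ell=L-4R$, it follows that $\tau m=\frac12(5c-\ell)\tau t$ and
$m\tau=(\ell+10c)t\tau$. Since $\tau t=2q-p$ and $t\tau=p-q$, we get
\begin{equation}\label{e:D}
D=\tfrac52(\ell+7c)p-3(\ell+5c)q .
\end{equation}
These formulas have tilded versions. They also hold for $v$, with $c=0$ and with
$\ell'=L'-4R'$ in place of~$\ell$.

Second, consider words in $u,\tl u$ and one $t$, with at most two letters. The
relation $(\phi_2-\tl\phi_2)t$ eliminates $\tl ut$, and then
$(\phi_3-\tl\phi_3)t$ eliminates $\tl uut$. There are no overlaps. So
\begin{equation}\label{e:basis}
\text{modulo $(\phi-\tl\phi)t$, the elements $(\phi_kt)f$ form a basis,}
\end{equation}
where $f$ runs over the words in $u,\tl u$. The same holds with left and right
exchanged, and for $v,\tl v$.

\subsection{Cubic words}\label{ss:cubic}
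Call $u,a,b$ \emph{plain} and $\tl u,\tl a,\tl b$ \emph{tilded}; these are the
two \emph{colors}. The \emph{outer values} of a product of three links are the
values of $\vp$ on its images under $c,L,R,\tl L,\tl R$.

\begin{lemma}\label{l:cubic}
There is a $\sigma$-invariant functional $\vp$ on cubic words that vanishes on
$JK+KJ$ and has the outer values
\[
\begin{array}{c|rrrrr}
 &c&L&R&\tl L&\tl R\\\hline
abt&6&-6&22&74&62\\
tab&6&-38&6&0&0
\end{array}
\]
The outer values of $bat,bta,atb,tba$ are those of $-2abt,\,2abt,\,-tab,\,-2tab$.
\end{lemma}

\begin{proof}
We must kill the cubic multiples of the following elements and their images
under~$\sigma$:
\begin{gather*}
u*\tau-5c\tau,\qquad (u-\tl u)*t,\qquad b*a,\qquad \{u,ab\},\\
p-\tl p,\qquad\{u,q\},\qquad D-\tl D .
\end{gather*}
Define the outer values of tilded products by~$\sigma$. Those of the four mixed
products with $t$ in the middle are left as parameters. Those of the other eight
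mixed products are determined, one each, by the multiples of $p-\tl p$.

Next let $\beta\in\{a,b\}$, and let $\tau$ have the other index. A letter $u$
directly after an initial $\beta$ is moved out by~\eqref{e:move}. Put
$\eta(Z)=\vp(\beta\tl uZ)$ for $Z=p,q,\tl p,\tl q$. By~\eqref{e:D}, the relations
$\beta\tl u(p-\tl p)$, $\beta\{\tl u,\tl q\}$ and $\beta(D-\tl D)$ determine
$\eta(p)=\eta(\tl p)$ and $\eta(\tl q)$. The value $\eta(q)$ stays free. Proceed
symmetrically for tilded~$\beta$, and for words that end with~$\beta$.

If $t$ is the first or last link, then \eqref{e:move} and $(u-\tl u)*t$ determine
the remaining values, each exactly once. If the links are $\beta t\gamma$, then
all values are already assigned, and $\vp(\beta((u-\tl u)*t)\gamma)=0$ is one
further equation. When $\beta$ and $\gamma$ have the same color, we solve it
for~$\eta(q)$.

Now let $\beta$ be plain and $\gamma$ tilded; the opposite case is symmetric. The
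only parameters in the equation are the outer values of $\beta t\gamma$. Increase
$\vp(\beta t\gamma\tl u)$ by~$1$. This increases $\eta(\tl q)$ by $1$ and
$\eta(p)$ by~$6$. So $\vp(\beta\tl ut\gamma)$ increases by $5$ and
$\vp(\beta t\tl u\gamma)$ decreases by~$2$, while the terms with $u$ do not
change. Since $5-2\cdot2\ne0$, the equation can be solved.

Some relations with all links of one color remain. The multiples of $b*a$ vanish
by the stated outer values, \eqref{e:move} and $(u-\tl u)*t$. For $q=\{a,t\}$,
all outer values of $bq$ and $qb$ vanish, which settles $b\{u,q\}$ and
$\{u,q\}b$. By~\eqref{e:move}, the multiples of $\{u,ab\}$ and of
$\{u,\{b,t\}\}$ reduce to
\[
(L+c)abt,\qquad(R-c)tab,\qquad\bigl(5c\pm(L-2R)\bigr)(abt-tab),
\]
and these vanish by the table. Finally, average over~$\sigma$.
\end{proof}

From~\eqref{e:move} we obtain
\[
\vp(abm)=50,\quad\vp(mab)=-50,\quad\vp(amb)=-70,\quad\vp(bma)=-20 .
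\]
Thus $\vp(\{b,\{a,m\}\})=-240$, and all outer values of $\{b,\{a,t\}\}$ vanish.
By $\sigma$-invariance and~\eqref{e:O}, $\vp$ kills all multiples of~$\Sigma$.
The element $\Pi=\tl b*(\tl a*t)$ equals $-\sigma(a*(b*t))$, and $a*(b*t)$ has
the outer values of $5abt-10tab$. Hence
\begin{equation}\label{e:Pi}
\begin{gathered}
\vp(c\Pi)=30,\qquad\vp(u\Pi)=-370,\qquad\vp(\Pi u)=-310,\\
\vp(\tl b*(\tl a*m))=-270 .
\end{gathered}
\end{equation}
For $q=\{a,t\}$ we also have
\begin{equation}\label{e:BE}
\begin{aligned}
\vp\bigl(a\{b,u\}t+t\{b,u\}a\bigr)&=24-24=0,\\
\vp\bigl(\{b,aut+tua\}+\{u,abt+tba\}-bqu-uqb\bigr)&=-80+80=0 .
\end{aligned}
\end{equation}

\subsection{Two links, neither equal to $t$}\label{ss:not}
Here one link has index $2$, the other has index~$3$, and the $v$-letter $V$ is
$v$ or~$\tl v$. The relations come from \eqref{F1} and~\eqref{S1}. We can move
$V$ past a $u$-letter of its own color freely, and past one of the other color
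at the cost of a cubic word. We can move it past a link of its own color by
$V*\tau=0$.

In each of the following cases, we move $V$ to a fixed position and give the
resulting word the value~$0$.
\begin{itemize}
\item If both links have the color of $V$, move $V$ directly in front of the
first link.
\item If exactly one link has the other color, move $V$ away from that link to
an end of the word.
\item If both links have the other color and $V$ is not between them, move $V$
away from them to an end of the word.
\end{itemize}
A generator that $V$ has to cross has the color of $V$, so crossing it only
multiplies it by a scalar. Thus every relation not involving $V$ reduces to
cubic relations. The relations $V*\tau$, $\{v,ab\}$ and $\{\tl v,\tl b\tl a\}$
hold by construction.

Up to symmetry, the remaining case has $\tl v$ between two plain links $t_i$ and
$t_j$. Only~\eqref{F1} applies. Use~\eqref{e:move} to move inward every $u$ that
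is adjacent to a link on the outside. What is left of~\eqref{F1} is the pair of
relations
\[
t_i\bigl(10u^2-40cu+(75-\delta_i)c^2\bigr)\tl v\,t_j,\qquad
t_i\,\tl v\bigl(\tfrac52u^2-5cu+(\tfrac{75}2-\delta_j)c^2\bigr)t_j .
\]
The two polynomials are not proportional, so both equations can be solved.

\subsection{Links $t$ and $t_i$ or $\tl t_i$, with the letter $v_2$ or $v_3$}
\label{ss:v}
We treat the letter $v_2$; put $B=B_2$ and $\tau=b$. Let $\mathcal N$ be spanned
by the words in $t$, one of $b,\tl b$, and two of $u,\tl u,c$. Set $\vp=0$ on
$v_2\mathcal N$ and on words containing $Bt$ or $B\tl b$. Put $\chi(Z)=\vp(BZ)$
for $Z\in\mathcal N$.

On words containing $\tl b$, the functional $\chi$ is given by
Lemma~\ref{l:cubic}. On words containing $b$, we may prescribe it arbitrarily,
because the words containing $Bb$ have no values yet. By the Leibniz rule and
Lemma~\ref{l:cubic}, it suffices that $\chi$ kill the relations in~$\mathcal N$.

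First take the relations in which only $\tl b$ occurs. Modulo $Bt$ and $B\tl b$,
the derivation $B$ sends those coming from $I_1$ into $JK+KJ$. It sends multiples
of $\{\tl u,\tl q\}$ to cubic relations and outer multiples of
$\{\tl a,\tl q\}$. Finally, $\chi(\tl E_1)=0$ by~\eqref{e:BE} and
$\sigma$-invariance.

Now consider words containing~$b$. By \eqref{e:basis} and~\eqref{e:move}, modulo
$JI_1+I_1J$ they are spanned by the products $fpf'$ and $fqf'$, where $f,f'$ are
words in $u,\tl u,c$. The only relations left among these come from
$(\phi_3-\delta_3c^2)b$:
\begin{equation}\label{e:tors}
\begin{gathered}
\bigl(\tfrac52L^2-5cL+(\tfrac{75}2-\delta_3)c^2\bigr)(2q-p),\\
\bigl(10R^2-40cR+(75-\delta_3)c^2\bigr)(p-q).
\end{gathered}
\end{equation}
Set $\chi(fpf')=\chi(f\tl pf')=\vp(B(f)pf'+fpB(f'))$. The values of $\vp$ on
$ap$ under $c,L,R$ are $-6,70,10$, and those on $pa$ are twice these. This gives
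the first row of the following table. We define the second row in terms of a
parameter~$s$.
\[
\begin{array}{c|cccccc}
\chi&L^2&LR&R^2&cL&cR&c^2\\\hline
p&20&150&-80&-6&-12&0\\
q&s-78&78-s&s-78&5-s&s-5&s
\end{array}
\]
We check the relations in turn.
\begin{itemize}
\item The multiples of $\{u,q\}=(L+R)q$ by $c,L,R$ vanish.
\item By~\eqref{e:D}, the values of $\chi$ on $cD$, $uD$, $Du$ are $30$, $-460$,
$-130$. By~\eqref{e:Pi}, its values on $c\tl D$, $u\tl D$, $\tl Du$ are the same:
\[
\vp(c\Pi)=30,\quad\vp(aD+u\Pi)=-90-370,\quad\vp(Da+\Pi u)=180-310 .
\]
\item Regard $\phi_3$ as a polynomial in two variables. Then
$b*\rho_3=\phi_3(\frac{5c-L}2,R)\,bt+2\phi_3(L,5c-2R)\,tb$, so
\[
\chi(b*\rho_3)=(90s-700)+2(290-45s)=-120 .
\]
By \eqref{e:id} and~\eqref{e:Pi}, the tilded version has the same value
$\vp(\tl b*(\tl a*m)+5c\Pi)=-270+150$.
\item Both elements~\eqref{e:tors} vanish if and only if $\delta_3=45-260/s$.
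\item We have $\chi(E_1)=\eps(9s+48)+(\eps+6)(s-178)$.
\end{itemize}
For $\eps=-22$ and $\delta_3=3125/224$, the last two conditions hold with
$s=896/107$.

It remains to multiply $\{u,q\}$ and $D-\tl D$ by $\tl u$ on either side. Since
$L+R$ and $\ell$ are independent, these four relations simply determine $\chi$ on
$\tl uuq$, $\tl uqu$, $uq\tl u$ and $qu\tl u$.

The letter $v_3$ is handled by applying~$\sigma$. The parameters are then
$\tl\eps=-11$ and $\delta_2=-5375/181$, and we take $s=181/52$.

\subsection{Links $t$ and $t_i$ or $\tl t_i$, with the letter $n_2$ or $n_3$}
\label{ss:n}
By symmetry we treat $n_3$. Put $A=A_3$, $\tau=a$, $w=Au$ and $\tl w=A\tl u$. Set
$\vp=0$ on words that begin with $n_3$ and on words containing $At$ or~$Aa$. By
the Leibniz rule, the unknowns are the values on words containing one of
$w,\tl w,A\tl a$. They can be chosen provided that every combination of relations
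lying in $J^3$ is killed by the functional of Lemma~\ref{l:cubic}.

The relations coming from $I_1$ that involve the unknowns form two families:
\begin{gather*}
w*t,\quad\tl w*t,\quad w*a,\quad A(\tl u*\tl a-5c\tl a),\quad(u-\tl u)*t;\\
v*a,\quad\tl v*\tl a,\quad A(\tl v*\tl a),\quad(v-\tl v)*t .
\end{gather*}
Modulo $J^3$, the space of words is a tensor product that records the positions of
the $u$-letters and of the $v$-letter separately. Each family is linearly
independent in its own factor. So all dependencies arise from pairs with one
relation from each family. If the two act on different links, the dependency is
their product expanded in two ways, and it leaves no remainder. If they act on the
same link, the remainder is an element of $I_1\cap J^2$ times the other link. It
lies in $JK+KJ$ by Lemma~\ref{l:K}.

These relations remove all letters standing between the links. They also give
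$wZ=4Zw$ for $Z=p,q$, and nothing more. Next use the multiples of $p-\tl p$ and of
$A(p-\tl p)$ to eliminate~$\tl p$, and put $\theta=A\tl q$. Modulo $J^3$, a basis
is then given by $VZ$, where $V\in\{L',R',\tl L',\tl R'\}$ and $Z$ is one of
\[
pw,\ qw,\ w\tl q,\ \tl qw,\quad
\tl wp,\ p\tl w,\ \tl wq,\ q\tl w,\ \tl w\tl q,\ \tl q\tl w,\quad
U\theta\quad(U\in\{c,L,R,\tl L,\tl R\}).
\]

The remaining relations from \eqref{T1}--\eqref{T2} are of three kinds:
\begin{itemize}
\item $V$ applied to the images under $A$ of $\{u,q\}$, $\{\tl u,\tl q\}$,
$D-\tl D$;
\item $U$ applied to the images under $A$ of $\{v,q\}$, $\{\tl v,\tl q\}$,
$D'-\tl D'$, and the products of these three elements with $w$ or $\tl w$ on
either side;
\item $AE_2$, $A\tl E_2$ and $A(E_3-\tl E_3)$.
\end{itemize}

Some of these are redundant. The relations $UA\{v,q\}$ reduce to $U\{b,q\}$, which
$\vp$ kills. The relations $VA\{u,q\}$ say that $Vwq$ and $Vqw$ vanish. Since
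$[w,v]=[b,u]$, the relations $w\{v,q\}$ and $\{v,q\}w$ then reduce to $[b,u]q$ and
$-q[b,u]$. Both are killed, by~\eqref{e:move} and the vanishing outer values of
$bq$ and~$qb$. Lastly, apply $A$ to the identity
$\{\tl u,\{\tl v,\tl q\}\}=\{\tl v,\{\tl u,\tl q\}\}$. This expresses
$\{\tl v,\tl q\}\tl w$ through other relations and the cubic relation
$\{\tl b,\{\tl u,\tl q\}\}$.

We claim that all the other relations are linearly independent modulo~$J^3$. Up to
multiples of~$c$, formula~\eqref{e:move} gives
\[
E_2=5(LR'-RL')(\tfrac32p-2q),\qquad
E_3=\ell\bigl((L'+R')(3p-4q)+\ell'(\tfrac74p-\tfrac32q)\bigr).
\]
Use these with~\eqref{e:D}, and eliminate in the following order.
\begin{enumerate}
\item The relations $UA\{\tl v,\tl q\}$ and $UA(D'-\tl D')$ eliminate
$\tl L'U\theta$ and $\tl R'U\theta$.
\item The relations $VA\{u,q\}$ eliminate $Vqw$. Then $AE_2$ eliminates
$\ell'pw$.
\item For $V=\tl L',\tl R'$, the relations $VA\{\tl u,\tl q\}$ and $VA(D-\tl D)$
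give $V\tl q\tl w=-V\tl w\tl q$ and $V\tl wp=V(4p\tl w+6\tl w\tl q)$.
\item Now $\tl w\{\tl v,\tl q\}$ becomes $(\tl L'+\tl R')\tl w\tl q$, and
$A(E_3-\tl E_3)$ becomes $-3\tl\ell'\tl w\tl q$. Together they eliminate
$\tl L'\tl w\tl q$ and $\tl R'\tl w\tl q$. Then $A\tl E_2$ eliminates
$\tl\ell'p\tl w$.
\item For $V=L',R'$, the relations in~(3) eliminate $V\tl L\theta$ and
$V\tl R\theta$.
\item The products of $\{\tl v,\tl q\}$ and $D'-\tl D'$ with $w$ eliminate
$Vw\tl q$ and $V\tl qw$ for $V=\tl L',\tl R'$.
\item The products of $\{v,q\}$ and $D'-\tl D'$ with $\tl w$ eliminate $V\tl wq$
and $Vq\tl w$ for $V=L',R'$.
\end{enumerate}
This exhausts the relations and proves the claim. So $\vp$ extends to this class.

\subsection{Links $t$ and $t_0$}\label{ss:t0}
Here $u$-letters commute with $v$-letters, since any correction contains $t$
twice. Set $\vp=0$ on words in which $t$ precedes~$t_0$. By~\eqref{e:basis}, the
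other words have, modulo~\eqref{F3}, the basis $f\,t_0\,\zeta_{kl}\,f'$. Here
$\zeta_{kl}$ is the coefficient of $x^ky^l$ in~$\zeta$, and $f,f'$ are monomials in
$u,\tl u,v,\tl v,c$. The multiples of~\eqref{S3} prescribe the value of each basis
element exactly once, in terms of values already defined.

It remains to check the relation $c^2t_0$. A basis element divisible by $c^2$ has
$k=1$. The coefficient of $x$ in $A_3Q_2-B_2P_3$ is $-y^2B_2(b*t)$, in the degrees
that we retain. Its multiples have the same values as those of
$-y^2B_2(\tl b*t)$, namely zero. So $\vp$ vanishes on the multiples of $c^2t_0$.

This proves Proposition~\ref{p:phi}, and with it Theorem~\ref{t:cubic}. \qed

\end{document}
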